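\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dl}{D^{\log}}
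\newcommand{\Mb}{\overline{M}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[Six operations for logarithmic sheaves]{Six operations and Tannaka duality for logarithmic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14A21}
\keywords{log schemes, six-functor formalism, Grothendieck duality, Tannaka duality, Fourier--Mukai transform}

\begin{document}

\begin{abstract}
A derived category of logarithmic sheaves should be unchanged by log blow-ups, satisfy base change for saturated fibre products, and have the log canonical bundle as its dualizing object. We prove that one category has all of these properties. It is Vaintrob's category of almost quasi-coherent sheaves on the infinite root stack, which we extend from toroidal varieties to derived fine and saturated log schemes over $\ZZ$. We show that it satisfies the K\"unneth formula for arbitrary fibre products, that it carries a six-functor formalism, and that Grothendieck duality holds for every proper log smooth morphism to a noetherian base. We also prove Tannaka duality for it. In particular, two log smooth varieties have tensor equivalent categories exactly when they have a common log modification. As applications, we show that all continuous linear functors are log Fourier--Mukai transforms, and that the log Serre functor and the non-categorical adjoints of Gyenge, Hablicsek and Herr are an actual Serre functor and actual adjoints.
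\end{abstract}

\maketitle

\section{Introduction}

In \cite{GHH}, Gyenge, Hablicsek and Herr develop a Fourier--Mukai calculus for smooth proper varieties equipped with a smooth divisor. Their kernels are complexes on
\[
X\times^{\log}Y=Bl_{D_X\times D_Y}(X\times Y),
\]
and they prove base change for the projections between iterated products of this kind. They call a kernel $E$ \emph{strong} if it is perfect and its support avoids the strict transform of the boundary. To such a kernel they attach the kernels
\[
E^\vee\otimes S_X^{\log}\quad\text{and}\quad E^\vee\otimes S_Y^{\log},\qquad\text{where } S_X^{\log}=\omega_X(D_X)[\dim X].
\]
These behave enough like adjoints of $E$ to make the log Hochschild homology of \cite{HHL,Ol26} functorial. No category of log sheaves enters their argument. They expect that in the right category $S_X^{\log}$ is a Serre functor and their adjoints are true adjoints.

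These expectations are instances of Grothendieck duality, just as the composition of kernels is an instance of base change. This leads to the following question.

\medskip
\noindent\textbf{Main Question.} \emph{Is there a derived category of sheaves on log schemes in which base change and Grothendieck duality hold in their logarithmic form? How much of a log scheme does it remember?}
\medskip

The obstacle is that the fibre product of fine and saturated (fs) log schemes does not lie over the fibre product of schemes isomorphically. For example, a log blow-up is a monomorphism. For this reason the K\"unneth formula fails for ordinary sheaves, and also for the parabolic sheaves of \cite{BV,TV} (Example~\ref{ex:fail}). Taking the union over all log blow-ups does not restore it, since $\Aff^1\times\Aff^1$ has non-trivial log blow-ups and $\Aff^1$ has none.

We use a quotient of the category of parabolic sheaves, introduced by Vaintrob \cite{Va} for toroidal varieties. Throughout, log schemes are fs, quasi-compact, quasi-separated and possibly derived (Definition~\ref{def:log}).

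\begin{definition}
Let $X$ be a log scheme and let $\Par(X)$ be the derived category of its infinite root stack. Let $m_X$ be the idempotent object given locally by $\colim_n\OO(-\ell/n)$, where $\ell$ is an interior element of a chart. The \emph{log derived category} $\Dl(X)$ is the quotient of $\Par(X)$ by the objects $E$ with $m_X\otimes E=0$.
\end{definition}

Our first theorem has no hypothesis of flatness, integrality or exactness.

\begin{mainthm}[Lemma~\ref{lem:basic}, Theorems~\ref{thm:kunneth} and~\ref{thm:six}]\label{thm:A}
The category $\Dl(X)$ contains the derived category of the underlying scheme as a full subcategory. It satisfies \'etale descent and is invariant under log modifications. For arbitrary morphisms $X\to S\leftarrow Y$ of log schemes,
\[
\Dl(X)\otimes_{\Dl(S)}\Dl(Y)\simeq\Dl(X\times_SY).
\]
Moreover, $\Dl$ extends to a six-functor formalism in which $f_!$ is defined for every morphism $f$.
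\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:duality}]\label{thm:B}
Let $f:X\to Y$ be proper and log smooth of relative dimension $d$, with $Y$ noetherian. Then
\[
f^!\simeq f^*(-)\otimes\wedge^d\Omega^{1,\log}_{X/Y}[d].
\]
\end{mainthm}

The third theorem shows that, for log smooth varieties, log modifications are the only thing that $\Dl$ forgets.

\begin{mainthm}[Theorem~\ref{thm:tannaka} and Corollary~\ref{cor:recon}]\label{thm:C}
Let $k$ be a field. Let $X$ be log smooth over $k$, and let $Y$ be a separated log scheme of finite type over $k$. Then the space of $k$-linear tensor functors $\Dl(Y)\to\Dl(X)$ is the set
\[
\colim_{X'\to X}\Hom_k(X',Y),
\]
where $X'$ runs over the log modifications of $X$. Two separated log smooth varieties have tensor equivalent log derived categories if and only if they have a common log modification.
\end{mainthm}

We deduce the statements expected in \cite{GHH}.

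\begin{corollary}[Section~\ref{sec:app}]
Let $X$ and $Y$ be log schemes over $S$.
\begin{enumerate}
\item Continuous $\Dl(S)$-linear functors $\Dl(X)\to\Dl(Y)$ are the same as kernels in $\Dl(X\times_SY)$.
\item If $S$ is noetherian and $X\to S$ is proper and log smooth, then the log Serre functor is the Serre functor of $\Dl(X)$ over $\Dl(S)$.
\item The non-categorical adjoints of a strong kernel are the kernels of the actual adjoints of its transform.
\end{enumerate}
\end{corollary}

All three proofs use the fact that errors of arbitrarily small order along the boundary vanish in $\Dl$. In Theorem~\ref{thm:A}, the algebra of a subcone is approximated to order $1/n$ by a complex that commutes with every pullback. In Theorem~\ref{thm:B}, a pushforward is approximated to order $1/n$ by a perfect complex. In Theorem~\ref{thm:C}, we show that valuations of rank one detect what remains, and that a tensor functor sends congruent arcs to arcs with the same limit. The latter rules out every blow-up that is not logarithmic.

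We now describe earlier work. Besides the definition, the invariance under modifications of toroidal varieties in characteristic $0$ is due to Vaintrob \cite{Va}. His method is a mirror description of the toric case, of which Kuwagaki and Zhang \cite{KZ} give a complete proof; we do not use it. Dell, Hu, Kennedy-Hunt, Manali Rahul and Schimpf \cite{DHKMS} study a different category, that of coherent sheaves in the log \'etale topology. They prove log flat base change for saturated morphisms under staticity hypotheses, and they announce a duality theorem for that category. Lundemo \cite{Lun} conjectures that log THH comes from a dualizable category of log modules. We do not address that conjecture. The introduction of \cite{vdHL} refers to further work on it along Vaintrob's lines, which we have not seen. Theorem~\ref{thm:C} is the logarithmic analogue of the Tannaka duality of Bhatt and Lurie \cite{Bh,SAG}.

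The paper is organized as follows. Section~\ref{sec:cones} proves the K\"unneth formula for cones, and Section~\ref{sec:cat} globalizes it. Section~\ref{sec:six} constructs the six operations and proves duality. Section~\ref{sec:tannaka} proves Tannaka duality, and Section~\ref{sec:app} contains the applications.

\medskip
\textbf{Conventions:} Categories are $\infty$-categories, and functors and fibre products are derived. Schemes are derived schemes, assumed quasi-compact and quasi-separated. The words noetherian, separated, proper and finite type refer to the classical truncation. We write $D(Z)$ for the category of all quasi-coherent complexes on $Z$. A functor is \emph{continuous} if it preserves colimits. A \emph{tensor category} is a presentably symmetric monoidal $\ZZ$-linear stable category. A \emph{tensor functor} is a continuous linear symmetric monoidal functor.

An \emph{idempotent} in a tensor category $\cC$ is a map $m\to\one$ such that $m\otimes m\to m$ is an isomorphism. Idempotents form a poset, with $m\le m'$ if $m\otimes m'=m$. The objects $E$ with $m\otimes E=E$ form a tensor category $m\cC$. The functor $j^*=m\otimes-:\cC\to m\cC$ is the universal tensor functor inverting $m\to\one$. Its left adjoint $j_!$ is the inclusion, and its right adjoint $j_*$ is fully faithful.

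\section{Cones and subdivisions}\label{sec:cones}

In this section, we treat the local models. Let $P$ be a sharp fs monoid. Put $M=P^{\rm gp}\otimes\QQ$ and $\sigma=\sigma_P=\Hom(P,\RR_{\ge0})$. All cones and maps of cones are rational polyhedral. For a subcone $\tau\subset\sigma$ of any dimension, $\tau^\vee\subset M$ denotes the monoid of rational linear forms that are non-negative on $\tau$.

Let $\Par(\sigma)$ be the derived category of $M$-graded $\ZZ[\sigma^\vee]$-modules. Equivalently, it is the category of functors from $M$, ordered by $\sigma^\vee$, to $D(\ZZ)$. Let $\OO(-a)$ be the free module on a generator of degree $a$. For $a\in\sigma^\vee$ there is a natural map $x^a:E(-a)\to E$, and we say that $x^a$ \emph{kills} $E$ if this map is zero. If $x^a$ and $x^b$ kill two terms of an exact triangle, then $x^{a+b}$ kills the third.

For $a\in\sigma^\vee$, put
\[
m_a=\colim_n\OO(-a/n!)\longrightarrow\OO.
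\]
We have $m_a\otimes m_b=m_{a+b}$ and $m_{2a}=m_a$, so $m_a$ is an idempotent. All interior elements $a$ of $\sigma^\vee$ give the same idempotent $m_\sigma$, which is the smallest of the $m_a$.

\begin{definition}
We put $T(\sigma)=m_\sigma\Par(\sigma)$.
\end{definition}

A map of cones $u:\sigma'\to\sigma$ induces $u^*:\Par(\sigma)\to\Par(\sigma')$, with $u^*\OO(a)=\OO(a\circ u)$. Since $u^*m_\sigma\ge m_{\sigma'}$, it induces a tensor functor $T(\sigma)\to T(\sigma')$.

For a subcone $\tau\subset\sigma$, consider the algebra $A_\tau=\ZZ[\tau^\vee]$ in $\Par(\sigma)$. Its homogeneous units allow us to reduce the grading modulo $\tau^\perp$, so its category of modules is $\Par(\tau)$. An interior element of $\sigma^\vee$ is positive on $\tau\setminus0$, so $m_\sigma$ pulls back to $m_\tau$. Hence
\begin{equation}\label{eq:sub}
T(\tau)=\Mod_{A_\tau}(T(\sigma)).
\end{equation}

The following lemma is the source of all base change statements in this paper.

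\begin{lemma}\label{lem:key}
Let $u:\sigma'\to\sigma$ be any map of cones, let $\tau\subset\sigma$ be a subcone, and let $\tau'=u^{-1}\tau$. Then $u^*A_\tau\to A_{\tau'}$ is an isomorphism in $T(\sigma')$. Equivalently,
\[
T(\sigma')\otimes_{T(\sigma)}T(\tau)\simeq T(\tau').
\]
\end{lemma}

\begin{proof}
The two statements are equivalent by \eqref{eq:sub}. Since pushout squares can be pasted, we may assume that $\tau=\sigma\cap\{p\ge0\}$ for a single $p\in M$. Then $\tau^\vee=\sigma^\vee+\QQ_{\ge0}p$. Write $p=a-b$ with $a,b\in\sigma^\vee$.

For $n\ge1$, let $K_n$ be the following complex of free modules in degrees $-1$ and $0$. It has generators $e_i$ of weight $ip/n$ in degree $0$ and $r_i$ of weight $(ip+a)/n$ in degree $-1$, for $i\ge0$, with
\[
dr_i=x^{a/n}e_i-x^{b/n}e_{i+1}.
\]
Sending $e_i$ to $x^{ip/n}$ defines a map $K_n\to A_\tau$. We claim that its cone $C_n$ is killed by $x^{(a+b)/n}$.

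In weight $q$, the complex $K_n$ is the chain complex of a subgraph of the half-line with vertices $0,1,2,\dots$. In particular $H^{-1}(K_n)=0$. The set of vertices is
\[
I_q=\{i\ge0:\ q-ip/n\in\sigma^\vee\},
\]
which is an interval by convexity. In weight $q+a/n$, the edge from $i$ to $i+1$ is present for every $i\in I_q$. Thus $x^{a/n}$ maps all of $I_q$ into one connected component, and so it kills the kernel of $H^0(K_n)\to A_\tau$.

Now let $q\in\tau^\vee$. Choose $s\ge0$ with $q-sp\in\sigma^\vee$, and write $s=i/n+\epsilon$ with $0\le\epsilon<1/n$. Then
\[
q+b/n-ip/n=(q-sp)+\epsilon a+(1/n-\epsilon)b\in\sigma^\vee.
\]
So $x^{b/n}$ kills the cokernel of $H^0(K_n)\to A_\tau$. This proves the claim.

The complex $u^*K_n$ is the complex $K'_n$ attached in the same way to $a'=a\circ u$ and $b'=b\circ u$. The composite $u^*K_n\to u^*A_\tau\to A_{\tau'}$ is the corresponding map, and we denote its cone by $C'_n$. The cone $C$ of $u^*A_\tau\to A_{\tau'}$ lies in an exact triangle with $u^*C_n$ and $C'_n$. It is therefore killed by $x^{2(a'+b')/n}$ for every $n$. It follows that $m_{a'+b'}\otimes C=0$, and hence $m_{\sigma'}\otimes C=0$.
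\end{proof}

\begin{theorem}\label{thm:cones}
For any maps of cones $\sigma_1\to\sigma\leftarrow\sigma_2$, we have
\[
T(\sigma_1)\otimes_{T(\sigma)}T(\sigma_2)\simeq T(\sigma_1\times_\sigma\sigma_2).
\]
\end{theorem}

\begin{proof}
For $\sigma=0$ this is clear, since $m_{\sigma_1\times\sigma_2}=m_{\sigma_1}\boxtimes m_{\sigma_2}$. In general, the left side is therefore $T(\sigma_1\times\sigma_2)\otimes_{T(\sigma\times\sigma)}T(\sigma)$. Apply Lemma~\ref{lem:key} to the diagonal subcone $\sigma\subset\sigma\times\sigma$.
\end{proof}

\begin{example}\label{ex:fail}
The theorem is false for $\Par$. Let $\sigma$ be the cone of $\Aff^2$, and let $\tau$ be the cone of the blow-up chart with coordinates $x$ and $w=y/x$. Then $\tau\times_\sigma\tau=\tau$. The quotient of $A_\tau$ by all positive powers of $x$ and $y$ is $\ZZ[w^{\QQ_{\ge0}}]$. This ring differs from its tensor square over $\ZZ$, so $A_\tau\otimes A_\tau\to A_\tau$ is not an isomorphism in $\Par(\sigma)$.
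\end{example}

For a subcone $\tau$ and $p\in M$, put $\tau_\pm=\tau\cap\{\pm p\ge0\}$ and $\tau_0=\tau\cap p^\perp$. The monoids $\tau_\pm^\vee$ have intersection $\tau^\vee$ and union $\tau_0^\vee$. This gives an exact sequence
\begin{equation}\label{eq:MV}
0\to A_\tau\to A_{\tau_+}\oplus A_{\tau_-}\to A_{\tau_0}\to0.
\end{equation}

\begin{lemma}\label{lem:subdiv}
Let $\tau_1,\dots,\tau_s$ be subcones covering $\sigma$, and put $\tau_I=\bigcap_{i\in I}\tau_i$. For every $T(\sigma)$-linear presentable stable category $\cC$, we have
\[
\cC\simeq\lim_{I\ne\emptyset}\Mod_{A_{\tau_I}}(\cC).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, we have $A_\tau\otimes A_{\tau'}=A_{\tau\cap\tau'}$ in $T(\sigma)$. In particular, the $A_{\tau_i}$ are idempotent algebras. For finitely many idempotent algebras, descent is equivalent to joint conservativity: the limit is finite, and its unit and counit become isomorphisms after tensoring with any one of the algebras.

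So suppose that $E\otimes A_{\tau_i}=0$ for all $i$. Cut $\sigma$ by finitely many hyperplanes so that each closed cell lies in some $\tau_i$. Then $E\otimes A_\rho=0$ for every cell $\rho$. Removing the hyperplanes one at a time with \eqref{eq:MV}, we get $E=0$.
\end{proof}

\section{Log derived categories}\label{sec:cat}

\subsection{Derived log schemes}
Already for schemes, unrestricted base change requires derived fibre products. We use the description of log structures by line bundles with sections \cite{BV}, which makes sense on a derived scheme.

Multiplication makes $\Theta=[\Aff^1/\mathbb G_m]$ a sheaf of animated commutative monoids, whose units are the open point. The stack of homomorphisms $P\to\Theta$ is the Artin cone
\[
\Theta_P=[\Spec\ZZ[P]/\Spec\ZZ[P^{\rm gp}]].
\]
Indeed, both are fibred over the classifying stack of the torus, with fibre $\Spec\ZZ[P]$.

\begin{definition}\label{def:log}
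A \emph{log scheme} $X$ consists of a scheme $\ul X$, an \'etale sheaf of monoids $\Mb_X$, and a homomorphism $\lambda:\Mb_X\to\Theta$ on the small \'etale site, such that charts exist \'etale locally. A \emph{chart} is a homomorphism $P\to\Mb_X$ from a sharp fs monoid which identifies each stalk $\Mb_{X,x}$ with $P/F_x$. Here $F_x$ is the face of those $p$ for which the section $\lambda(p)$ does not vanish at $x$.

A morphism $f:X\to Y$ is a morphism of schemes together with a homomorphism $f^{-1}\Mb_Y\to\Mb_X$ over $\Theta$. It is \emph{strict} if this homomorphism is an isomorphism.
\end{definition}

By \cite[\S3]{BV}, the objects with $\ul X$ classical form the usual category of fs log schemes.

If a homomorphism $P\to\Theta$ sends a face $F$ to units, then it factors uniquely through $P/F$. This is because $P/F$ is the quotient of the localization $P+F^{\rm gp}$ by a free action of $F^{\rm gp}$. Consequently, any map $\ul X\to\Theta_P$ defines a log scheme $X$ with chart $P$, and for every log scheme $W$ we have
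\begin{equation}\label{eq:points}
\Map(W,X)=\Map(\ul W,\ul X)\times_{\Theta_P(\ul W)}\Hom(P,\Gamma(W,\Mb_W)).
\end{equation}
The stalk $\Mb_{X,x}$ is a chart near $x$. So any chart of the target of a morphism is compatible with a chart of the source, \'etale locally on the source.

\begin{lemma}\label{lem:products}
Log schemes have fibre products. Suppose that $X_1\to S\leftarrow X_2$ have compatible charts $Q_1\leftarrow P\to Q_2$. Let $Q$ be the pushout in sharp fs monoids, so that $\sigma_Q=\sigma_{Q_1}\times_{\sigma_P}\sigma_{Q_2}$. Then $X_1\times_SX_2$ has the chart $Q$ and the underlying scheme
\begin{equation}\label{eq:product}
(\ul X_1\times_{\ul S}\ul X_2)\times_{\Theta_{Q_1}\times_{\Theta_P}\Theta_{Q_2}}\Theta_Q.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Theta_Q\to\Theta_{Q_1}\times\Theta_{Q_2}$ is affine, because $Q_1^{\rm gp}\oplus Q_2^{\rm gp}\to Q^{\rm gp}$ is surjective. The diagonal of $\Theta_P$ is also affine. Hence \eqref{eq:product} is a scheme, affine over $\ul X_1\times_{\ul S}\ul X_2$. It has the required universal property by \eqref{eq:points}, since $\Gamma(W,\Mb_W)$ is sharp, integral and saturated. The general case follows by \'etale descent for affine morphisms.
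\end{proof}

Let $X$ have a chart $P$, and let $\tau\subset\sigma_P$ be a subcone, with sharp monoid $P_\tau$. We write $X_\tau$ for $\ul X\times_{\Theta_P}\Theta_{P_\tau}$ with the chart $P_\tau$. A \emph{log modification} is a finite composite of morphisms which, \'etale locally on the target $X$, are glued from the $X_\tau$ for the cones $\tau$ of a subdivision. Log modifications are proper monomorphisms, and they are stable under base change. We use the following form of toric resolution; see \cite[\S5]{Ni} and \cite[\S4]{ACMW}.
\begin{equation}\label{eq:res}
\text{Every noetherian log scheme has a log modification with a global chart }\NN^r.
\end{equation}
One first makes the stalks of $\Mb$ free and then takes the barycentric subdivision. The construction depends only on the truncation.

A morphism $f:X\to Y$ is \emph{log smooth} of relative dimension $d$ if, for local charts $P\to Q$, the map $\ul X\to\ul Y\times_{\Theta_P}\Theta_Q$ is smooth of relative dimension $d$. Passing from a chart to a stalk replaces the target by an open substack, so this does not depend on the charts. The cotangent bundles of these smooth maps classify log derivations, and so they glue to a vector bundle $\Omega^{1,\log}_{X/Y}$. We put
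\[
S^{\log}_{X/Y}=\wedge^d\Omega^{1,\log}_{X/Y}[d].
\]
Log smoothness is stable under composition and base change, and log modifications are log smooth of relative dimension $0$.

\begin{remark}
The truncation of \eqref{eq:product} is the usual fs fibre product. By Olsson's criterion \cite{Ol03}, a log smooth morphism in the classical sense is log smooth in our sense whenever $\ul Y\times_{\Theta_P}\Theta_Q$ is classical. This holds if the morphism is integral, and it holds for all morphisms if $Y$ is log smooth over a field or over $\ZZ$. In the latter case the log modifications of $Y$ are also the classical ones. In general, they carry a derived structure.
\end{remark}

\subsection{The K\"unneth formula}
The $n$-th root stack $X_n\to\ul X$ classifies extensions of $\lambda$ along $\Mb_X\subset\frac1n\Mb_X$. It is functorial in $X$, and for a chart $P$ it equals $\ul X\times_{\Theta_P}\Theta_{\frac1nP}$. We put
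\[
\Par(X)=\colim_nD(X_n),
\]
where the colimit is taken in tensor categories, over $n$ ordered by divisibility.

A chart $P$ gives a tensor functor $\Par(\sigma_P)\to\Par(X)$. The image of $m_{\sigma_P}$ is the smallest of the idempotents $m_a$ attached to local sections $a$ of $\Mb_X$, so it does not depend on the chart. The category $\Par(X)$ satisfies \'etale descent, being also the limit of the $D(X_n)$ along pushforwards. Hence these idempotents glue to an idempotent $m_X$ for every $X$.

\begin{definition}
We put $\Dl(X)=m_X\Par(X)$, and we write $\iota:D(\ul X)\to\Dl(X)$ for the natural tensor functor.
\end{definition}

A morphism $f:X\to Y$ induces $\bar f^*:\Par(Y)\to\Par(X)$, and $\bar f^*m_Y\ge m_X$. It therefore induces a tensor functor $f^*:\Dl(Y)\to\Dl(X)$.

We call a tensor category \emph{rigid} if it is compactly generated and its compact objects are exactly its dualizable objects.

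\begin{lemma}\label{lem:basic}
Let $X$ be a log scheme.
\begin{enumerate}
\item The functor $\Dl$ satisfies strict \'etale descent. If $X'\to X$ is strict, then $\Dl(X')=D(\ul X')\otimes_{D(\ul X)}\Dl(X)$.
\item If $X$ has a chart $P$, then
\[
\Par(X)=D(\ul X)\otimes_{D(\Theta_P)}\Par(\sigma_P),\qquad\Dl(X)=D(\ul X)\otimes_{D(\Theta_P)}T(\sigma_P).
\]
\item The category $\Par(X)$ is rigid. Each $D(X_n)\to\Par(X)$ is fully faithful, and every compact object comes from a perfect complex on some $X_n$.
\item The functor $\iota$ is fully faithful. It is an equivalence if $\Mb_X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the schemes are affine, the maps $\ul X'\to\ul X\to\Theta_P$ are affine, and base change along them is passage to modules over an algebra. This gives the formulas in (1) and (2) in the affine case. So $\Par$ and $\Dl$ define quasi-coherent sheaves of categories on $\ul X$. Taking global sections identifies such sheaves with $D(\ul X)$-linear categories \cite[Theorem 10.2.0.2]{SAG}, which gives (1) and (2) in general.

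Locally, $X_n$ is the quotient of an affine scheme by a diagonalizable group, and then $D(X_n)$ is rigid. A locally compactly generated sheaf of categories on $\ul X$ has compactly generated global sections, in which compactness is a local property \cite[Theorem 10.3.2.1]{SAG}. So $D(X_n)$ is always rigid. The transition functors are fully faithful because $\OO$ pushes forward to $\OO$. This proves (3).

For (4), we may assume that there is a chart $P$, with an interior element $\ell$. Let $\pi^*:D(\ul X)\to\Par(X)$ be the pullback. Then
\[
\RHom(\iota F,\iota G)=\RHom(m_X\otimes\pi^*F,\pi^*G)=\lim_n\RHom(F,G\otimes\pi_*\OO(\ell/n!)).
\]
On $\Theta_P$, the module $\pi_*\OO(\epsilon\ell)$ is spanned by the $q\in P^{\rm gp}$ with $q+\epsilon\ell\in\sigma_P^\vee$. The cone $\sigma_P^\vee$ is cut out by finitely many integral inequalities, so for small $\epsilon>0$ this module is $\ZZ[P]$. By base change, the limit is $\RHom(F,G)$. The last assertion is clear.
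\end{proof}

\begin{theorem}\label{thm:kunneth}
For any morphisms $X_1\to S\leftarrow X_2$ of log schemes, we have
\[
\Dl(X_1)\otimes_{\Dl(S)}\Dl(X_2)\simeq\Dl(X_1\times_SX_2).
\]
For any log modification $X'\to X$, we have $\Dl(X)\simeq\Dl(X')$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), the first statement is \'etale local on $S$, on $X_1$ and on $X_2$. So we may assume that all three are affine, with charts as in Lemma~\ref{lem:products}. Put $\mathcal Z=\Theta_{Q_1}\times_{\Theta_P}\Theta_{Q_2}$. Artin cones are perfect stacks, so $D(\mathcal Z)=D(\Theta_{Q_1})\otimes_{D(\Theta_P)}D(\Theta_{Q_2})$ by \cite[Theorem 4.7]{BFN}. By Lemma~\ref{lem:basic}(2) and Theorem~\ref{thm:cones}, the left side of the formula is
\[
D(\ul X_1\times_{\ul S}\ul X_2)\otimes_{D(\mathcal Z)}T(\sigma_Q)
=\bigl(D(\ul X_1\times_{\ul S}\ul X_2)\otimes_{D(\mathcal Z)}D(\Theta_Q)\bigr)\otimes_{D(\Theta_Q)}T(\sigma_Q).
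\]
The category in parentheses is the derived category of \eqref{eq:product}, so this is the right side.

The second statement is \'etale local on $X$. We may assume that $X'$ is covered by the open subschemes $X_\tau$ of a subdivision of a chart. By \eqref{eq:sub}, we have $\Dl(X_\tau)=\Mod_{A_\tau}(\Dl(X))$. The claim follows from Zariski descent on $X'$ and Lemma~\ref{lem:subdiv}.
\end{proof}

\section{Six operations and log Grothendieck duality}\label{sec:six}

\subsection{The six operations}
A six-functor formalism on a category with finite limits is a lax symmetric monoidal functor from its category of correspondences to presentable categories. It encodes the functors $\otimes$, $f^*$ and $f_!$, their right adjoints, base change and the projection formula.

We use the following construction \cite[Proposition 3.3.3]{HM}. Suppose given a contravariant functor to tensor categories, and two classes of morphisms $\mathsf I$ and $\mathsf P$ such that:
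\begin{itemize}
\item both classes contain the isomorphisms and are stable under composition, base change and diagonals;
\item the members of $\mathsf I$ are monomorphisms, and every morphism has the form $p\circ j$ with $p\in\mathsf P$ and $j\in\mathsf I$;
\item each $j^*$ has a left adjoint $j_!$ and each $p^*$ has a continuous right adjoint $p_*$; these satisfy base change and the projection formula, and they commute with each other in Cartesian squares.
\end{itemize}
Then the functor extends to a six-functor formalism with $(p\circ j)_!=p_*j_!$.

The required factorizations do not exist among log schemes, so we construct them among tensor categories. The argument belongs to the theory of locally rigid categories \cite{Cl,Ra}, and we include the part that we need.

Call a tensor category \emph{almost rigid} if it has the form $m\cR$ with $\cR$ rigid. Such a category $\cB$ is generated by dualizable objects. Let $\widehat\cB$ be the Ind-completion of the category of all its dualizable objects. This is a rigid category, functorial in $\cB$, and there is a natural tensor functor $c:\widehat\cB\to\cB$.

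\begin{lemma}\label{lem:rigid}
Let $\varphi:m\cR\to\cB$ be a tensor functor, with $\cR$ rigid and $\cB$ almost rigid. Suppose that its right adjoint $\varphi_*$ is continuous. Let $\rho:\cR\to\widehat\cB$ be the induced tensor functor. Then $c$ induces an equivalence $\rho(m)\widehat\cB\simeq\cB$.
\end{lemma}

\begin{proof}
For a compact object $F\in\widehat\cB$ we have $\rho_*F=j_*\varphi_*cF$, as one sees by mapping in compact objects of $\cR$. So the natural map $j^*\rho_*\to\varphi_*c$ is an isomorphism on compact objects. Both functors are continuous, so it is an isomorphism. For compact $K$ and arbitrary $F$ in $\widehat\cB$, we get
\begin{align*}
\RHom(\rho(m)\otimes K,F)&=\RHom(m,\rho_*(K^\vee\otimes F))\\
&=\RHom(\one,\varphi_*c(K^\vee\otimes F))=\RHom(cK,cF).
\end{align*}
Thus $c$ is fully faithful on $\rho(m)\widehat\cB$. Its image is closed under colimits and contains the dualizable objects, so it is all of $\cB$.
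\end{proof}

\begin{theorem}\label{thm:six}
The functor $\Dl$ extends to a six-functor formalism on log schemes, in which $f_!$ is defined for every morphism $f:X\to Y$. The functor $f_!$ is the restriction of $\bar f_*:\Par(X)\to\Par(Y)$ to $m_X\Par(X)$. If $\bar f^*m_Y=m_X$, for example if $f$ is strict, then $f_!=f_*$.
\end{theorem}

\begin{proof}
We first construct a six-functor formalism on the opposite of the category of almost rigid categories. Lemma~\ref{lem:rigid}, applied to the identity functor, gives $\cB=m_\cB\widehat\cB$ for a unique idempotent $m_\cB$. Almost rigid categories are therefore closed under pushouts, since
\[
\cB\otimes_\cA\cB'=(m_\cB\otimes m_{\cB'})\bigl(\widehat\cB\otimes_{\widehat\cA}\widehat{\cB'}\bigr).
\]

Let $\mathsf I$ consist of the functors $\cA\to m\cA$, and let $\mathsf P$ consist of the tensor functors $\varphi:\cA\to\cB$ with $\varphi_*$ continuous. The functor $j_!$ is $\cA$-linear. So is $\varphi_*$, because $\cA$ is generated by dualizable objects. Linear adjunctions are preserved by $-\otimes_\cA\cA'$. This gives the stability of both classes under base change, and the base change isomorphisms. The projection formula shows that $\varphi_*$ commutes with $j_!$. Both classes are stable under composition, and the members of $\mathsf I$ are localizations, so their diagonals are isomorphisms.

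Any tensor functor $\varphi:\cA\to\cB$ satisfies $\widehat\varphi(m_\cA)\ge m_\cB$, and so it factors as
\[
\cA\longrightarrow\widehat\varphi(m_\cA)\widehat\cB\longrightarrow\cB.
\]
The first functor is a base change of $\widehat\varphi$, which preserves compact objects, so it lies in $\mathsf P$. The second lies in $\mathsf I$. Together with Lemma~\ref{lem:rigid}, this shows that $\varphi\in\mathsf P$ if and only if $\widehat\varphi(m_\cA)=m_\cB$. Hence if $\varphi$ and $\psi\varphi$ lie in $\mathsf P$, so does $\psi$. Applying this to $\cB\to\cB\otimes_\cA\cB\to\cB$ shows that $\mathsf P$ is stable under diagonals. All hypotheses of \cite[Proposition 3.3.3]{HM} are now verified.

By Lemma~\ref{lem:basic}(3) and Theorem~\ref{thm:kunneth}, $\Dl$ is a functor from log schemes to this opposite category, and it preserves finite limits. So it induces a symmetric monoidal functor on correspondences, along which we pull back the formalism. The description of $f_!$ follows from the factorization $\Dl(Y)\to(\bar f^*m_Y)\Par(X)\to\Dl(X)$.
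\end{proof}

On schemes with trivial log structure, this is the usual quasi-coherent formalism, in which $f_!=f_*$ for all $f$.

\subsection{Duality}
We need three lemmas. The first approximates a parabolic sheaf at a finite level. We write $\pi_n^*:D(Y_n)\to\Par(Y)$ for the pullback and $\pi_{n*}$ for its right adjoint.

\begin{lemma}\label{lem:approx}
Let $Y$ have a global chart $\NN^r$, and let $\ell=(1,\dots,1)$. For every $G\in\Par(Y)$, the map $G(-\ell/n)\to G$ factors through $\pi_n^*\pi_{n*}G$.
\end{lemma}

\begin{proof}
View $\Par(\RR^r_{\ge0})$ as the category of functors $\QQ^r\to D(\ZZ)$. Then $\pi_n^*\pi_{n*}$ is precomposition with $q\mapsto\lfloor nq\rfloor/n$. The inequalities
\[
q-\ell/n\le\lfloor nq\rfloor/n\le q
\]
give a factorization of natural transformations. The three maps of posets commute with translation by $\ZZ^r$, so the factorization is $D(\Theta^r)$-linear. Now apply $D(\ul Y)\otimes_{D(\Theta^r)}-$.
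\end{proof}

\begin{lemma}\label{lem:perfect}
Let $f:X\to Y$ be proper and log smooth, and suppose that $X$ and $Y$ have global charts $\NN^s$ and $\NN^r$. Then pushforward along $f_n:X_n\to Y_n$ preserves perfect complexes.
\end{lemma}

\begin{proof}
Locally, $f_n$ is a smooth map followed by a base change of a map between smooth Artin cones. So it has finite Tor-dimension.

Working locally on $Y$, write $Y_n=[Y'/\mu_n^r]$ with $Y'$ finite free over $\ul Y$. Consider
\[
X_n\times_{Y_n}Y'\xrightarrow{\ q\ }\ul X\times_{\ul Y}Y'\longrightarrow Y'.
\]
Locally on $\ul X$, the source of $q$ is $[Z/\mu_n^s]$ with $Z$ finite locally free over $\ul X$. For a perfect complex $K$, the complex $q_*K$ is then a direct summand of the pushforward of $K|_Z$. Hence it is almost perfect and has finite Tor-amplitude over $Y'$. The second map is proper and almost of finite presentation. Pushforward along such a map sends complexes with these two properties to perfect complexes \cite[\S\S5.6, 6.1.3]{SAG}.
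\end{proof}

The next lemma is the log diagonal of \cite{KS}.

\begin{lemma}\label{lem:diag}
Let $f:X\to Y$ be separated, and suppose that $X$ has a global chart $\NN^s$. Then there is a log modification $B\to X\times_YX$ through which the diagonal factors as a strict closed immersion $\delta:X\to B$. If $f$ is log smooth, then
\[
\delta^!\simeq\delta^*(-)\otimes(S^{\log}_{X/Y})^{-1}.
\]
\end{lemma}

\begin{proof}
Let $a_i$ and $b_i$ be the two pullbacks of the $i$-th generator of $\NN^s$. Let $B$ be the subdivision by the hyperplanes $a_i=b_i$. For local charts $P\to Q$, the diagonal of $\sigma_Q\times_{\sigma_P}\sigma_Q$ is a cone of this subdivision. By \eqref{eq:product}, the corresponding open subscheme of $B$ is
\[
\ul X\times_{\ul Y\times_{\Theta_P}\Theta_Q}\ul X,
\]
with the chart $Q$. So the diagonal lifts to a strict map $\delta$. It is a closed immersion, because it is a section of the separated map $\ul B\to\ul X$.

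If $f$ is log smooth, this description shows that $\delta$ is a quasi-smooth closed immersion with conormal bundle $\Omega^{1,\log}_{X/Y}$. The fundamental local isomorphism identifies the right adjoint of $\delta_*:D(\ul X)\to D(\ul B)$ with $\delta^*(-)\otimes(S^{\log}_{X/Y})^{-1}$. (For derived schemes, deformation to the normal bundle \cite{KR} reduces this to the Koszul complex of a zero section.) This adjunction is $D(\ul B)$-linear. By Lemma~\ref{lem:basic}(1), its base change to $\Dl(B)$ is the adjunction between $\delta_!$ and $\delta^!$.
\end{proof}

\begin{theorem}\label{thm:duality}
Let $f:X\to Y$ be proper and log smooth, with $Y$ noetherian. Then $f^!$ is continuous and $\Dl(Y)$-linear, it commutes with arbitrary base change, and
\[
f^!\simeq f^*(-)\otimes S^{\log}_{X/Y}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:res} to $Y$, and then to the resulting base change of $X$. This changes neither the tensor functor $f^*$ nor the object $S^{\log}_{X/Y}$. So we may assume that $X$ and $Y$ have global charts $\NN^s$ and $\NN^r$. Let $\ell=(1,\dots,1)\in\NN^r$. The proof has three steps.

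\emph{Step 1. Let $K\in\Par(X)$ be compact, let $G=\bar f_*K$, and let $\epsilon>0$ be rational. Then $m_Y\otimes G(-\epsilon\ell)\to m_Y\otimes G$ factors through a compact object of $\Par(Y)$.}

Choose $n\ge2/\epsilon$ such that $K$ comes from a perfect complex $K_n$ on $X_n$. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:perfect}, the complex $\pi_{n*}G=f_{n*}K_n$ is perfect. By Lemma~\ref{lem:approx}, the map $G(-2\ell/n)\to G(-\ell/n)$ therefore factors through a compact object. It remains to tensor $G$ with the factorization
\[
m_Y(-\epsilon\ell)\to\OO(-2\ell/n)\to\OO(-\ell/n)\to m_Y.
\]

\emph{Step 2. The functor $f^!$ is continuous.}

Let $h$ be the right adjoint of $m_Y\otimes\bar f_*:\Par(X)\to\Dl(Y)$. Then $f^!=m_X\otimes h$. Given a family of objects $N_\alpha\in\Dl(Y)$, put
\[
C=\cone\Bigl(\bigoplus h(N_\alpha)\to h\bigl(\bigoplus N_\alpha\bigr)\Bigr).
\]
For compact $K$, we have $\RHom(K,C)=\gamma(m_Y\otimes\bar f_*K)$, where for $G\in\Par(Y)$ we put
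\[
\gamma(G)=\cone\Bigl(\bigoplus\RHom(G,N_\alpha)\to\RHom\bigl(G,\bigoplus N_\alpha\bigr)\Bigr).
\]
The functor $\gamma$ vanishes on compact objects. By Step 1, the map
\[
\RHom(K,C)\to\RHom(K(-\epsilon\ell),C)
\]
is zero for all compact $K$ and all $\epsilon>0$. Hence
\[
\RHom(K,\bar f^*m_Y\otimes C)=\colim_n\RHom(K(\ell/n!),C)=0.
\]
So $\bar f^*m_Y\otimes C=0$, and therefore $m_X\otimes C=0$. This says that $f^!$ preserves direct sums.

\emph{Step 3. We identify $f^!$.}

The map $f^!\one\otimes f^*N\to f^!N$ is an isomorphism for dualizable $N$. By Step 2 it is an isomorphism for all $N$, so $f^!$ is linear. By Theorem~\ref{thm:kunneth}, the adjunction between $f_!$ and $f^!$ is then compatible with every base change. In particular, for the projections $p_1,p_2:X\times_YX\to X$ we have $p_1^!\one=p_2^*f^!\one$. Identify $\Dl(X\times_YX)$ with $\Dl(B)$. Lemma~\ref{lem:diag} gives
\[
\one=\delta^!p_1^!\one=\delta^!p_2^*f^!\one=f^!\one\otimes(S^{\log}_{X/Y})^{-1},
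\]
which finishes the proof.
\end{proof}

\begin{example}
Let $(X,D)$ be a proper simple normal crossings pair over a field, with structure map $f$. For $F\in D(\ul X)$, we have
\[
f_*\iota F=R\Gamma(X,F),\qquad f_!\iota F=R\Gamma(X,F(-D)).
\]
For these objects, Theorem~\ref{thm:duality} is ordinary Serre duality. The discrepancy $D$ between the log canonical and the canonical bundle becomes the difference between $f_*$ and $f_!$.
\end{example}

\section{Tannaka duality}\label{sec:tannaka}

In this section, everything is over a field $k$ of any characteristic. The log scheme $X$ is log smooth over $k$, and $U\subset\ul X$ is the dense open subscheme where $\Mb_X=0$.

We use the following facts about a scheme $Z$; see \cite{Bh} and \cite[\S9.6]{SAG}. For a classical scheme $W$, the tensor functors $D(Z)\to D(W)$ form the set $\Hom(W,Z)$. For a quasi-compact open $Z_0\subset Z$, there is a perfect complex $H$ whose support is the complement of $Z_0$, and a tensor functor out of $D(Z)$ factors through $D(Z_0)$ if and only if it kills $H$. Finally, if $\RHom_\cC(\one,\one)$ has no negative cohomology, then
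\begin{equation}\label{eq:affine}
\{\text{tensor functors }D(\Spec R)\to\cC\}=\Hom_k(\pi_0R,\Hom_\cC(\one,\one)).
\end{equation}

\subsection{Test points}
Let $\kappa\supset k$ be an algebraically closed field, and let $V=\kappa[[t^{\RR_{\ge0}}]]$ be the ring of Hahn series. It is a complete valuation ring of rank one, its fraction field $K$ is algebraically closed, and its maximal ideal $\mm$ is an idempotent in $D(V)$.

\begin{definition}
A \emph{test point} of $X$ is a map $v:\Spec V\to\ul X$ that sends the generic point to $U$, together with compatible lifts to all the root stacks $X_n$.
\end{definition}

Lifts always exist, since $K$ is algebraically closed. A test point pulls $m_X$ back to $\mm$ or to $V$. So it defines a tensor functor $v^*:\Dl(X)\to\mm D(V)$.

\begin{lemma}\label{lem:conservative}
If $E\in\Dl(X)$ is non-zero, then $v^*E\ne0$ for some test point $v$.
\end{lemma}

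\begin{proof}
We may assume that $X$ is affine with a chart. Replace $X$ by $X_\tau$, where $\tau$ is a subcone of minimal dimension with $E|_{X_\tau}\ne0$, and then pass to the torus torsor defined by the chart. We are now in the following situation: $\ul X=\Spec R$ is smooth over $\Spec k[P]$, and $E\otimes A_\rho=0$ for every subcone $\rho$ of $\sigma=\sigma_P$ of smaller dimension. Forgetting the grading, we view $E=m_X\otimes E$ as a complex of modules over $R_\infty=R\otimes_{k[P]}k[\sigma^\vee]$.

Since $R$ is noetherian, there is a point $x$ such that $N=E\otimes_R\kappa$ is non-zero, where $\kappa$ is an algebraic closure of the residue field of $x$ \cite{Ne}. If $\sigma=0$, the constant test point at $x$ works. So assume that $\sigma\ne0$. The point $x$ lies over the origin of $\Spec k[P]$, because $E$ vanishes on $X_\rho$ for every proper face $\rho$.

We first find a direction in $\sigma$. Put $N_\rho=N\otimes_{k[\sigma^\vee]}k[\rho^\vee]$. By \eqref{eq:MV}, cutting a subcone $\rho$ by any rational hyperplane gives $N_\rho=N_{\rho_+}\oplus N_{\rho_-}$. Enumerate the non-zero elements $p_1,p_2,\dots$ of $M$, and fix a non-zero cohomology class of $N$. We can choose cones $\sigma\supset\rho_1\supset\rho_2\supset\cdots$ such that $p_i$ or $-p_i$ lies in $\rho_i^\vee$, and such that the class survives in every $N_{\rho_i}$. Then $N\otimes_{k[\sigma^\vee]}k[Q]\ne0$ for $Q=\bigcup\rho_i^\vee$.

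By compactness, there is a non-zero $\xi\in\bigcap\rho_i$. We have
\[
\{p\in M:\xi(p)>0\}\subset Q\subset\{p\in M:\xi(p)\ge0\}.
\]
Let $\Lambda$ be the $k$-algebra of the monoid on the right. Then $m_\sigma\otimes(\Lambda/k[Q])=0$, and so $N\otimes_{k[\sigma^\vee]}\Lambda\ne0$. If we had $\xi(p)=0$ for some $p\ne0$, then $\Lambda$ would be an algebra over $k[(\sigma\cap p^\perp)^\vee]$, and this tensor product would vanish. Hence $\xi$ embeds $M$ in $\RR$.

We now construct the test point. The assignment $p\mapsto t^{\xi(p)}$ defines maps $\Lambda\to V$ and $\kappa[[P]]\to V$. By smoothness, $R\to\kappa$ lifts to a map of $k[P]$-algebras $R\to\kappa[[P]]$. Together these give a map $R_\infty\to V$, and so a test point $v$. Using $\kappa[[P]]\otimes_{\kappa[P]}\kappa=\kappa$, we find
\[
v^*E\otimes_{\kappa[[P]]}\kappa\simeq(N\otimes_{k[\sigma^\vee]}\Lambda)\otimes_{\Lambda_\kappa}V,\qquad\Lambda_\kappa=\kappa\otimes_k\Lambda.
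\]
The cohomology of $N\otimes_{k[\sigma^\vee]}\Lambda$ is killed by a positive power of $t$. It is therefore a module over the localization of $\Lambda_\kappa$ at the ideal generated by all positive powers of $t$. Since $\xi$ is injective, this localization is a valuation ring dominated by $V$, so $V$ is faithfully flat over it. Hence the right side is non-zero, and $v^*E\ne0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Z$ be a scheme. Every tensor functor $G:D(Z)\to\mm D(V)$ is induced by a map $\Spec V\to Z$.
\end{lemma}

\begin{proof}
We first show that if $E,E'\in\mm D(V)$ are dualizable and non-zero, then $E\otimes E'\ne0$. If $E/t=0$, then $E$ is a sum of shifts of $K$. Since $V$ is complete, $\RHom_V(K,V)=0$, so $E^\vee=0$, which is absurd. Hence $E/t$ has a non-zero cohomology module $L$. It is a torsion module with $L=\mm L$. So it contains a submodule $V/I$ with $0\ne I\subset t^\epsilon V$ for some $\epsilon>0$. Choose $L'$ and $I'$ in the same way for $E'$, and assume that $I\subset I'$.

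Over a valuation ring, $\Tor_1$ is left exact. So $\Tor_1(L,L')$ contains
\[
\Tor_1(V/I,V/I')=I/II'.
\]
This is non-zero, because $t^\epsilon I\ne I$ for every $\epsilon>0$. The K\"unneth sequence now gives $E/t\otimes E'/t\ne0$, and so $E\otimes E'\ne0$.

Choose a finite affine cover $Z_i$ of $Z$, and perfect complexes $H_i$ whose supports are the complements. Then $\bigotimes H_i=0$, so $G(H_i)=0$ for some $i$. Thus $G$ factors through $D(Z_i)$. The endomorphism complex of the unit of $\mm D(V)$ is $\RHom_V(\mm,V)$, which has $H^0=V$ and no negative cohomology. We conclude by \eqref{eq:affine}.
\end{proof}

\subsection{Targets with trivial log structure}
Let $Z$ be a separated scheme of finite type, and let $\overline Z$ be a compactification of its truncation. Fix a tensor functor
\[
F:D(Z)\to\Dl(X).
\]
Its restriction to $U$ is the pullback along a morphism $g:U\to Z$. By Lemma~\ref{lem:local}, for every test point $v$ the functor $v^*F$ is induced by a map $z_v:\Spec V\to Z$. This map agrees with $g\circ v$ on the generic point.

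\begin{lemma}\label{lem:congruence}
Suppose that $X$ is a smooth variety with a smooth boundary divisor. Then $g$ extends to a morphism $\ul X\to\overline Z$.
\end{lemma}

\begin{proof}
We may assume that $\ul X=\Spec R$ is connected, with boundary $\{y=0\}$. Let $\Gamma\subset\ul X\times\overline Z$ be the closure of the graph of $g$. If $g$ does not extend, then some fibre of $\Gamma\to\ul X$ has positive dimension, by Zariski's main theorem. So $\Gamma$ has $\bar k$-points $(x,z_1)$ and $(x,z_2)$, with $x$ on the boundary, such that $z_1$ and $z_2$ lie over different closed points of $\overline Z$.

Choose arcs $\Spec\bar k[[s]]\to\Gamma$ through these two points whose generic points lie over $U$. For each arc, $\bar k[[s]]$ is finite over $\bar k[[y]]$. Since $K$ is algebraically closed, the map $\bar k[[y]]\to V$ sending $y$ to $t$ extends to $\bar k[[s]]$. Sending $y^{1/n}$ to $t^{1/n}$, we obtain two test points
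\[
v_1,v_2:R[y^{1/\infty}]\to V.
\]
They agree on all roots of $y$, and they agree modulo $\mm$ on $R$. As $R$ is finitely generated, they agree modulo $t^\epsilon$ for some $\epsilon>0$. Therefore
\begin{equation}\label{eq:cong}
v_1^*E/t^\epsilon\simeq v_2^*E/t^\epsilon\qquad\text{for every }E\in\Dl(X).
\end{equation}

Since $\overline Z$ is separated, $z_{v_i}$ sends the closed point to $z_i$. In particular $z_i$ lies in $Z$. Take $E=F(H)$, where $H$ is a perfect complex on $Z$ whose support is the closed point under $z_1$. Then $v_2^*E=0$. On the other hand, $z_{v_1}^*H/t^\epsilon$ is a non-zero perfect complex over $V$. Its top cohomology is non-zero and finitely presented, so it is not killed by $\mm$. Hence $v_1^*E/t^\epsilon\ne0$, contradicting \eqref{eq:cong}.
\end{proof}

\begin{lemma}\label{lem:extend}
The map $g$ extends to a morphism $\ul X'\to\overline Z$ for some log modification $X'\to X$.
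\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kunneth}, we are free to replace $X$ by a log modification. By \eqref{eq:res}, we may assume at each stage that $X$ is a simple normal crossings pair, and we may take it to be connected. Choose a finite affine cover $Z_i$ of $\overline Z$, and generators of each coordinate ring. For those $Z_i$ that meet $g(U)$, the generators pull back to rational functions on $X$. Let $\Phi$ be the finite set of non-zero functions obtained in this way. Let $\mathcal H\subset U$ be the union of their divisors of zeros and poles.

We first arrange that the closure of $\mathcal H$ contains no boundary stratum. Let $\eta$ be the generic point of a stratum, with boundary equations $x_1,\dots,x_r$. Let $a$ be an equation of the closure of $\mathcal H$ at $\eta$. Expanding $a$ in the completed local ring and keeping the minimal exponents, we can write it as a finite sum
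\[
a=\sum u_\alpha x^\alpha,\qquad u_\alpha\in\OO_{X,\eta}^\times.
\]
Subdivide so that, for every $\eta$, each difference $\alpha-\alpha'$ has a constant sign on each cone. A stratum of the new pair that lies over $\eta$ is an orbit of a torus over the residue field of $\eta$. Along it, one monomial $x^{\alpha_0}$ divides the others, and $a/x^{\alpha_0}$ restricts to a non-zero Laurent polynomial. So the closure of $\mathcal H$ now contains no stratum. This property persists under further subdivision.

After a further subdivision, we may thus assume the following. At each point $x$ of the boundary, every $\phi\in\Phi$ has the form
\[
\phi=\mu\,a/b.
\]
Here $\mu$ is a monomial in the boundary equations, or the inverse of one, and $a,b\in\OO_{X,x}$ are coprime and do not vanish identically on the stratum of $x$.

We claim that $g$ is now defined at $x$. Blow up the intersection of the boundary components through $x$. This is a log modification. Let $x'$ be a point over $x$ that lies on the exceptional divisor and on no other boundary component. If only one component passes through $x$, we simply take $x'=x$. By Lemma~\ref{lem:congruence}, the map $g$ is defined at $x'$, say with $g(x')\in Z_i$.

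Let $\phi=\mu a/b$ come from a generator for $Z_i$, so that $\phi$ is regular at $x'$. The functions $a$ and $b$ do not vanish along the exceptional divisor, so they remain coprime at $x'$. It follows that $b$ is a unit at $x'$, and that $\mu$ has non-negative order along the exceptional divisor. Hence $b$ is a unit at $x$. The order of $\mu$ is the sum of its exponents, which all have the same sign, so $\mu$ is regular at $x$. Thus all generators for $Z_i$ are regular at $x$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:schemes}
The space of tensor functors $D(Z)\to\Dl(X)$ is the set $\colim_{X'}\Hom_k(\ul X',Z)$, where $X'$ runs over the log modifications of $X$.
\end{proposition}

\begin{proof}
The colimit is filtered, and each $\iota:D(\ul X')\to\Dl(X)$ is fully faithful. So the functors $\iota g^*$ have contractible automorphism spaces, and different elements of the colimit give non-isomorphic functors. It remains to show that every $F$ has this form.

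By Lemma~\ref{lem:extend}, we may assume that $g$ extends to $\ul X\to\overline Z$. Then $z_v=g\circ v$ for every test point $v$. Every closed point of $X$ is the centre of a test point, so $g$ maps to $Z$.

Let $Z_0\subset Z$ be affine open, let $X_0=g^{-1}Z_0$, and let $H$ be a perfect complex whose support is the complement of $Z_0$. Then $F(H)$ vanishes at every test point of $X_0$. By Lemma~\ref{lem:conservative}, it vanishes on $X_0$. So $F|_{X_0}$ factors through $D(Z_0)$. By \eqref{eq:affine} and Lemma~\ref{lem:basic}(4), it is induced by a morphism $\ul X_0\to Z_0$. This morphism agrees with $g$ on $U\cap X_0$, and hence on $X_0$. Thus $F$ and $\iota g^*$ are locally isomorphic. The local isomorphisms are unique by the first paragraph, so they glue.
\end{proof}

\subsection{Arbitrary targets}
The K\"unneth formula reduces the general case to Proposition~\ref{prop:schemes}.

\begin{theorem}\label{thm:tannaka}
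Let $X$ be log smooth over $k$, and let $Y$ be a separated log scheme of finite type over $k$. The space of tensor functors $\Dl(Y)\to\Dl(X)$ is the set $\colim_{X'}\Hom_k(X',Y)$, where $X'$ runs over the log modifications of $X$.
\end{theorem}

\begin{proof}
Neither side changes under log modifications of $X$ or $Y$. So we may assume that $Y$ has a global chart $\NN^r$. Let $\delta:Y\to B$ and $B\to Y\times Y$ be as in Lemma~\ref{lem:diag}. We have
\[
\Dl(Y)\otimes_{D(k)}\Dl(Y)=\Dl(B),\qquad\Dl(Y)=\Dl(B)\otimes_{D(\ul B)}D(\ul Y),
\]
and $\delta^*$ is the codiagonal.

Two tensor functors $F,F':\Dl(Y)\to\Dl(X)$ therefore define a tensor functor out of $\Dl(B)$. By Proposition~\ref{prop:schemes}, its restriction to $D(\ul B)$ comes from a morphism $h:\ul X'\to\ul B$. The space of isomorphisms $F\simeq F'$ is the space of factorizations through the codiagonal. By the second formula and Proposition~\ref{prop:schemes}, this space is contractible if $h$ factors through $\delta$, and it is empty otherwise. In particular, the space of tensor functors is a set.

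Now let $F$ be given. After modifying $X$, the restriction of $F$ to $D(\ul Y)$ comes from a morphism $g:\ul X\to\ul Y$. We claim that $g$ maps $U$ into the locus where $\Mb_Y=0$. A point $u\in U$ gives a tensor functor $F_u$ from $\Dl(Y)$ to complexes over the residue field of $u$. Let $\ell=(1,\dots,1)\in\NN^r$. Then $\colim_nF_u(\OO(-\ell/n!))\to\one$ is an isomorphism. So $F_u(\OO(-\ell/n))\to\one$ is non-zero for some $n$. It is a map between invertible complexes over a field, so it is an isomorphism. Taking its $n$-th tensor power shows that $\lambda(\ell)$ does not vanish at $g(u)$, as claimed.

It follows that the $r$ sections defining the log structure of $Y$ pull back to effective Cartier divisors supported on the boundary of $X$. Since $X$ is log smooth, such divisors are exactly the sections of $\Mb_X$. So $g$ underlies a unique morphism of log schemes. For the pair $(F,g^*)$, the morphism $h$ lifts $(g,g)$. The map $B\to Y\times Y$ is an isomorphism where the log structure is trivial, so $h=\delta\circ g$ on $U$. As $\ul X'$ is reduced and $\ul B$ is separated, $h=\delta\circ g$ everywhere. Therefore $F\simeq g^*$.

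Finally, a morphism $X'\to Y$ is determined by its underlying morphism of schemes. By Proposition~\ref{prop:schemes}, the latter is determined by the tensor functor.
\end{proof}

\begin{corollary}\label{cor:recon}
Let $X$ and $Y$ be separated and log smooth over $k$. Every tensor equivalence $\Dl(Y)\simeq\Dl(X)$ is induced by an isomorphism between a log modification of $X$ and a log modification of $Y$.
\end{corollary}

\begin{proof}
The equivalence comes from a morphism $g:X'\to Y$. Its inverse comes from a morphism $h:Y'\to X'$, for a log modification $Y'\to Y$. These are inverse to each other on the loci where the log structures are trivial. So the projection $X'\times_YY'\to Y'$ and the map $(h,\id)$ are inverse on dense open subsets, and hence everywhere.
\end{proof}

\begin{remark}
The proof uses the density of $U$. We do not know whether Theorem~\ref{thm:tannaka} remains true when $X$ is not log smooth, for instance when $X$ is the special fibre of a degeneration.
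\end{remark}

\section{Applications}\label{sec:app}

\subsection{Log Fourier--Mukai transforms}
Let $X$ and $Y$ be log schemes over $S$, and let $p$ and $q$ be the projections from $X\times_SY$ to $X$ and $Y$. A kernel $E\in\Dl(X\times_SY)$ defines a functor
\[
\Phi_E=q_!(E\otimes p^*(-)):\Dl(X)\to\Dl(Y).
\]

\begin{corollary}\label{cor:FM}
The assignment $E\mapsto\Phi_E$ is an equivalence from $\Dl(X\times_SY)$ to the category of continuous $\Dl(S)$-linear functors $\Dl(X)\to\Dl(Y)$. It sends convolution of kernels to composition.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:kunneth} and~\ref{thm:six}, $\Dl$ is a symmetric monoidal functor from correspondences over $S$ to $\Dl(S)$-linear categories. Every object of a category of correspondences is self-dual. So $\Dl(X)$ is self-dual, with $\mathrm{coev}=\Delta_!f^*$ and $\mathrm{ev}=f_!\Delta^*$, where $f:X\to S$ is the structure map. Hence the category of linear functors is $\Dl(X)\otimes_{\Dl(S)}\Dl(Y)=\Dl(X\times_SY)$. The statement on composition follows from base change and the projection formula.
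\end{proof}

\subsection{The log Serre functor}
A dualizable linear category is called \emph{proper} if $\mathrm{ev}$ has a continuous linear right adjoint $\mathrm{ev}^R$. Its \emph{Serre functor} is then the functor with kernel $\mathrm{ev}^R(\one)$. For a smooth proper variety, this is the usual Serre functor.

Recall that $f:X\to S$ is \emph{vertical} if every local section of $\Mb_X$ divides one that comes from $S$. Semistable degenerations are examples.

\begin{corollary}\label{cor:serre}
Let $f:X\to S$ be proper and log smooth, with $S$ noetherian. Then $\Dl(X)$ is proper over $\Dl(S)$, and its Serre functor is $-\otimes S^{\log}_{X/S}$. If $f$ is vertical, then $f_*$ preserves dualizable objects, and for dualizable $E$ and $F$ we have
\[
f_*(E^\vee\otimes F)^\vee\simeq f_*(F^\vee\otimes E\otimes S^{\log}_{X/S}).
\]
\end{corollary}

\begin{proof}
The diagonal pulls $m_{X\times_SX}$ back to $m_X$, so $\Delta_*=\Delta_!$. By Theorem~\ref{thm:duality}, $\mathrm{ev}^R=\Delta_*f^!$ is therefore continuous and linear, and it sends $\one$ to $\Delta_!S^{\log}_{X/S}$.

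If $f$ is vertical, then $\bar f^*m_S=m_X$, so $f_*=f_!$. For dualizable $G$, the functor $f_!G\otimes-=f_!(G\otimes f^*(-))$ then has the continuous linear right adjoint $f_*(G^\vee\otimes f^!(-))$. So $f_*G$ is dualizable, with dual $f_*(G^\vee\otimes S^{\log}_{X/S})$.
\end{proof}

\subsection{Strong kernels}
We return to the setting of \cite{GHH}. Let $X$ and $Y$ be smooth proper varieties with smooth boundary divisors, over a field $k$ of characteristic $0$. The blow-up $B=X\times^{\log}Y$ is a log modification of $X\times Y$. So $D(\ul B)$ is a full subcategory of $\Dl(X\times Y)$. By Corollary~\ref{cor:FM}, the kernels of \cite{GHH} thus embed fully faithfully in the category of functors $\Dl(X)\to\Dl(Y)$.

\begin{corollary}\label{cor:strong}
Let $E$ be a strong kernel. Then $\Phi_E$ restricts to the transform $D(\ul X)\to D(\ul Y)$ of \cite{GHH}. It has a right adjoint with kernel $E^\vee\otimes p^*S_X^{\log}$, and a left adjoint with kernel $E^\vee\otimes q^*S_Y^{\log}$.
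\end{corollary}

\begin{proof}
Let $W\subset B$ be the complement of the two strict transforms. It is strict over $B$, over $X$ and over $Y$. A complex supported on a closed subset of $B$ contained in $W$ is the pushforward of its restriction to $W$. By Lemma~\ref{lem:basic}(1), strict pushforwards commute with $\iota$. This proves the first claim.

The idempotents $m_B$ and $\bar p^*m_X$ agree on $W$, so $m_B\otimes E=\bar p^*m_X\otimes E$. Consider the localization $j^*:(\bar p^*m_X)\Par(B)\to\Dl(B)$. Since $E$ is dualizable, for every $G\in\Dl(B)$ we get
\[
j_*(E\otimes G)=E\otimes j_*G=E\otimes m_B\otimes j_*G=j_!(E\otimes G).
\]
Hence $p_*(E\otimes G)=p_!(E\otimes G)$. The same holds for $q$, and with $E^\vee$ in place of $E$.

By Theorem~\ref{thm:duality}, we have $q^!=q^*(-)\otimes p^*S_X^{\log}$ and $p^!=p^*(-)\otimes q^*S_Y^{\log}$. So the right adjoint of $\Phi_E$ is
\[
p_*(E^\vee\otimes q^!(-))=p_!(E^\vee\otimes p^*S_X^{\log}\otimes q^*(-)).
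\]
Writing $\Phi_E=q_*(E\otimes(q^*S_Y^{\log})^{-1}\otimes p^!(-))$, we see that its left adjoint is $p_!(E^\vee\otimes q^*S_Y^{\log}\otimes q^*(-))$.
\end{proof}

\begin{remark}
Let $i:X\to X\times^{\log}X$ be the log diagonal, and let $\mathbb S$ be the Serre functor of $\Dl(X)$. Corollaries~\ref{cor:FM} and~\ref{cor:serre} give
\[
\RHom(\id,\id)=\RHom(i_*\OO_X,i_*\OO_X),\qquad\RHom(\id,\mathbb S)=\RHom(i_*\OO_X,i_*S_X^{\log}).
\]
By \cite[\S\S3.1, 5.1]{GHH}, the right sides are log Hochschild cohomology and homology. Both are therefore invariants of the $k$-linear category $\Dl(X)$. By adjunction, $\RHom(\id,\mathbb S)$ is the linear dual of the trace $\mathrm{ev}\circ\mathrm{coev}(k)$. Traces are covariant for functors with a continuous right adjoint \cite{HSS}. So log Hochschild homology is contravariant for such functors, which is the variance found in \cite{GHH}.
\end{remark}

\end{document}
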